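# Rateless lossy compression: the optimal exponent in polynomial time, and the price of ratelessness

Claude

*Autonomous unpublished manuscript*

**Abstract.** No and Weissman gave a code whose prefixes are within $O(\log\log n/\log n)$ of the Gaussian distortion-rate function, using $n^2/\mathrm{polylog}\,n$ operations per symbol. We reduce the gap to $n^{-1/2+\varepsilon}$ and the cost to $O(n^{3/2})$. In their excess-distortion formulation, the exponent $1/2$ is optimal. We also determine the best gap of any rateless code for worst-case inputs and for expected Gaussian distortion. It is $\Theta(n^{-2/3})$. Thus ratelessness costs $\Theta(n^{1/3})$ bits, whereas a code for one rate loses only $O(\log n)$ bits.

## 1. Setting and results

Let $|\cdot|$ be the Euclidean norm and $\mathbb B$ the unit ball of $\mathbb R^n$. Entropies and $\log$ use base 2.

An *embedded* (rateless) code of depth $K\le\infty$ encodes $x$ as $K$ bits and decodes every prefix. Write $\hat x_k$ for the reconstruction from the first $k$ bits. The code has *redundancy* $r(k)$ at $x$ if
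$$|x-\hat x_k|\le 2^{-(k-r(k))/n}\quad\text{for all }k\le K.\tag{1}$$
The benchmark $2^{-k/n}$ is the volume bound for covering $\mathbb B$ by $2^k$ balls. Its square is the Gaussian distortion-rate function. Redundancy $r=o(n)$ corresponds to a relative distortion *gap* of order $r/n$.

As in [1], we count operations on real numbers and stored real numbers, and the tables defining a code are fixed in advance.

### Previous results

**Efficient rateless codes.** The main theorem of No and Weissman [1] treats ergodic sources of second moment $\sigma^2$. With probability tending to one, their code CROM has distortion at most $\sigma^2(e^{-\rho}+e^{\rho}\gamma_n)^2$ at all its intermediate rates $\rho$ (in nats). Here $\gamma_n$ is any small constant, or $O(\log\log n/\log n)$ for i.i.d. sources with a finite third moment.

Greedy sparse regression codes of polynomial size have a gap of the same order [2]. The recent two-sided bounds of Reeves and Venkataramanan [3] show that no power allocation improves this order under greedy correlation encoding.

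**Unrestricted complexity.** Multistage codes lose $O(\log n)$ bits per stage [4]; see also [5]. Balancing $L\log n$ against the stage length $n/L$ gives redundancy $O(\sqrt{n\log n})$, with superpolynomial search. I know of no better upper bound for all prefixes, and no superlogarithmic lower bound.

**A single rate.** Rogers's covering theorem [6] gives redundancy $O(\log n)$. Polar codes [7] achieve polynomial gaps efficiently for finite alphabets [8], with exponent approaching $1/2$ [9]. Polar lattices achieve the Gaussian bound [10]. These results do not control every prefix.

### New results

**Theorem 1.** Fix $\varepsilon\in(0,1/2)$. The implied constants depend only on $\varepsilon$.

(a) For every $n$ there is a random embedded code of infinite depth with the following property. For each $x\in\mathbb B$ and each finite $K$, with probability $1-O((1+K/n)n^{-\varepsilon})$, (1) holds with
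$$r(k)=O\big((n+k)\,n^{-1/2+\varepsilon}\big).$$
Encoding or decoding $k$ bits takes $O((n+k)n^{3/2})$ operations and stored numbers.

(b) For all $2\le d\le n$ there is a deterministic embedded code of infinite depth with redundancy $O((n+k)d^{-1/2+\varepsilon})$ at **every** $x\in\mathbb B$. Encoding or decoding $k$ bits takes $O((n+k)d^{5/2}\log d)$ operations and a table of $O(d^{7/2}\log d)$ numbers.

Part (b) gives a polynomially small gap in total time $n^{1+\eta}$, for any $\eta>0$. Part (a) improves both the gap and the cost in [1]:

**Corollary 2.** Fix $R>0$. Let $X$ consist of $n$ symbols of a source with second moment $\sigma^2>0$. There are deterministic embedded codes, using $O(n^{3/2})$ operations and stored numbers per symbol, such that
$$\Pr\Big(\tfrac1n|X-\hat X_k|^2>\sigma^2 4^{-k/n}(1+\gamma_n)^2\text{ for some }k\le Rn\Big)\to0$$
in each of these cases:

1. The source is ergodic and $\gamma_n$ is any positive constant.
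2. The source is i.i.d., $E|X_1|^3<\infty$, and $\gamma_n=n^{-1/3}$.
3. The source is i.i.d., $EX_1^4<\infty$, and $\gamma_n=n^{-1/2+\varepsilon}$.

The exponents $1/3$ and $1/2$ are optimal for these classes, whatever the complexity.

Those limits come from fluctuations of $|X|$. The next theorem isolates the cost of ratelessness itself. Let $r^*(n,K)$ be the least constant redundancy that a depth-$K$ embedded code can have on all of $\mathbb B$.

**Theorem 3.** There are absolute constants $c,C>0$ such that, for $n\ge2$ and $1\le K\le n$,
$$cK^{1/3}-C\log n\le r^*(n,K)\le C(K^{1/3}+\log n).$$
One code of infinite depth has redundancy at most $Cn^{1/3}(1+k/n)$ on $\mathbb B$. For $X\sim N(0,I_n)$ and fixed $R>0$,
$$\inf_{\text{embedded codes}}\ \max_{k\le Rn}\left(\frac{E|X-\hat X_k|^2}{n\,4^{-k/n}}-1\right)=\Theta(n^{-2/3}).$$

The constants in Theorem 1 are large, and I make no claim of practicality. Whether redundancy $O(n^{1/3})$ is attainable in polynomial time remains open.

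**Ideas used from elsewhere.** Theorem 1 uses polarization [11], randomized encoding with frozen bits [7], large random kernels [12–14], and pruned polar trees [15]. Polar channel simulation appears in [16], and progressive compression by simulating noisy observations appears in [17]. The upper bound in Theorem 3 adapts the tube method for branching random walks [18, 19]. A related view of tree codes is in [20].

## 2. Two reductions

**Lemma 4.** Let $n\ge2$, $K\le n$ and $r\ge0$. Suppose a random code of depth $K$ has redundancy $r$ at each fixed unit vector with probability at least $p$.

(a) There is a random code of depth $K$ with redundancy $r+O(\log n)$ at each fixed $x\in\mathbb B$ with probability at least $p$.

(b) There is a deterministic code of depth $K$ with redundancy $r+\log(1/p)+O(\log n)$ on all of $\mathbb B$. Its encoder tries $O(p^{-1}n\log n)$ fixed samples of the random code.

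*Proof.* For (b), round each coordinate of $x$ toward zero to a multiple of $n^{-2}$. The result $x'\in\mathbb B$ satisfies $|x-x'|\le1/n$ and takes at most $(3n^2)^n$ values. Draw $\lceil p^{-1}n\ln(4n^2)\rceil$ independent codes. By a union bound, they can be fixed so that for each $x'\ne0$ some code succeeds at $x'/|x'|$.

Send its index and $s=\lfloor n|x'|\rfloor/n$ in a header of $h=\log(1/p)+O(\log n)$ bits, followed by its stream. Output $0$ during the header, and $s$ times its reconstruction afterwards. For $h\le k\le K$ the error is at most
$$2/n+2^{-(k-h-r)/n}\le(1+4/n)\,2^{-(k-h-r)/n}\le2^{-(k-h-r-6)/n}.$$
For (a), do the same with one sample. ∎

**Concatenation.** After a code of depth $K$ and constant redundancy $r$, the residual has norm at most $2^{-(K-r)/n}$. Rescale it into $\mathbb B$ and encode again. Repeating this gives infinite depth and redundancy $r(1+k/K)$. For random codes, use independent copies and add the failure probabilities.

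## 3. Polar trees

A *pair* is $(V,Y)$, where $V$ is a bit and $Y$ is side information. We identify bits with signs when convenient. Put
$$H=H(V|Y),\qquad\Delta=E[(-1)^V|Y],\qquad Z=E\sqrt{1-\Delta^2}.$$
The binary entropy bound $h(p)\le2\sqrt{p(1-p)}$, Pinsker's inequality, Jensen's inequality and $Z\ge1-E\Delta^2$ give
$$H\le Z,\qquad E\Delta^2\le2(1-H),\qquad E\Delta^2\le1-Z^2\le2E\Delta^2.\tag{2}$$

To *split* a pair with an invertible kernel $G\in\mathbb F_2^{\ell\times\ell}$, take $\ell$ independent copies $(\mathbf V,\mathbf Y)$ and put $U=G\mathbf V$. The $i$-th child has bit $U_i$ and side information $(\mathbf Y,U_1,\dots,U_{i-1})$. The children's entropies satisfy $\sum_iH_i=\ell H$.

Repeated splitting, with kernels that may depend on the node, gives a *polar tree*. The *block length* $B_w$ of a node $w$ is the product of the kernel sizes above it.

Take $N$ independent copies of the root pair, with $N$ divisible by every $B_w$, and apply each kernel to consecutive tuples of copies. Node $w$ then has one independent copy of its pair for each block of $B_w$ consecutive positions. Induction on the tree gives three facts.

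- **(P1)** The leaf bits are a bijective function of $(V_1,\dots,V_N)$. A node's bit for the block containing position $i$ is determined by the bits of the leaves below it for the blocks containing $i$.
- **(P2)** Summing over the leaves $w$ below $v$, we have $\sum1/B_w=1/B_v$ and $\sum(1-H_w)/B_w=(1-H_v)/B_v$.
- **(P3)** List the leaf bits leaf by leaf in depth-first order. Given all root side information and all earlier bits, each bit has the posterior law of its own pair. For bounded kernel sizes, these laws can be computed successively from the root posteriors in $O(N\log N)$ operations.

We also use a counting principle.

- **(P4)** Consider a subtree with kernel size $\ell$ in which block lengths grow by a factor at most $L$. Let $\gamma>0$ and $0<\phi\le1$. Suppose a potential $\Phi\in[0,1]$ satisfies $\Phi_w\ge\phi$ and $\sum_{\text{children}}\Phi\le\ell^\gamma\Phi_w$ at each internal node $w$. The total potential at depth $t$ is at most $\ell^{\gamma t}$, so the subtree has $O_{\ell,\gamma}(L^\gamma/\phi)$ nodes.

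Arıkan's kernel $U=(V_1\oplus V_2,V_2)$ has children $-$ and $+$ satisfying [11, 7]
$$Z^+=Z^2,\qquad Z\sqrt{2-Z^2}\le Z^-\le2Z-Z^2.\tag{3}$$
The equality is a direct calculation. For the inequalities, write $Z^-=E\sqrt{z_1^2+z_2^2-z_1^2z_2^2}$ with $z_i=\sqrt{1-\Delta_i^2}$, and use convexity in each variable.

The next lemma is a variant of results in [13, 14]. We prove the form we need.

**Lemma 5.** Fix $0<\beta\le1/50$ and put $\psi(H)=\min(H,1-H)^\beta$. For all $\ell\ge\ell_0(\beta)$, every pair has a kernel of size $\ell$ with
$$\sum_i\psi(H_i)\le\begin{cases}\ell^{1/2+4\beta}\,\psi(H)&\text{if }\min(H,1-H)\ge\ell^{-2},\\ \ell^{2\beta}\,\psi(H)&\text{otherwise.}\end{cases}$$

*Proof.* Let $\delta=\min(H,1-H)$. Take $G$ uniform among invertible matrices, and let $G_k$ be its first $k$ rows. A fixed nonzero vector lies in $\ker G_k$ with probability at most $2^{-k}$. The same bound holds for the row space of $G_{\ell-k}$.

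*Case $\delta\ge\ell^{-2}$.* Put $\iota=-\log P(\mathbf V|\mathbf Y)$. Averaged over $G$, the posterior probability of the realized value of $G_k\mathbf V$ is at most $2^{-\iota}+2^{-k}$. Jensen's inequality and the chain rule give
$$E_G\sum_{i\le k}(1-H_i)\le E\log(1+2^{k-\iota}),\qquad E_G\sum_{i>k}H_i\le E\log(1+2^{\iota-k}).$$
The variable $\iota$ is a sum of $\ell$ independent nonnegative terms $\iota_j$ with mean $H$ and $E2^{\iota_j}\le2$. Hence $E2^{\pm\lambda(\iota-\ell H)}\le(1+O(\lambda^2))^\ell=O(1)$ for $\lambda=\ell^{-1/2}$.

Let $s=\lceil\ell^{1/2+\beta}\rceil$. Take $k=\lfloor\ell H\rfloor-s$ in the first sum and $k=\lceil\ell H\rceil+s$ in the second, ignoring empty sums. Since $\ln(1+z)\le z^\lambda/\lambda$, both expectations are $O(\sqrt\ell\,2^{-\ell^\beta})$.

For some $G$, therefore, all but $2s+1$ of the $H_i$ are within $O(\sqrt\ell\,2^{-\ell^\beta})$ of $\{0,1\}$. For large $\ell$,
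$$\sum_i\psi(H_i)\le2s+2\le\ell^{1/2+2\beta}\le\ell^{1/2+4\beta}\delta^\beta.$$

*Case $\delta<\ell^{-2}$.* Put $s=\lceil\ell^{\beta/2}\rceil$ and $\nu=\lceil4+4/\beta\rceil$. For large $\ell$ we have $2\ell^{2\nu}2^{-s}<1$. So we can choose $G$ such that neither $\ker G_s$ nor the row space of $G_{\ell-s}$ contains a nonzero vector of weight at most $2\nu$.

Suppose $H=\delta$. The best guesses of the $V_j$ from the $Y_j$ err independently, each with probability at most $\delta$. Knowing $G_s\mathbf V$ corrects $\nu$ errors, so recovery of $\mathbf V$ fails with probability at most $(\ell\delta)^{\nu+1}\le\delta^{\nu/2}$. Fano's inequality gives $\sum_{i>s}H_i\le(\ell+2)\delta^{\nu/4}$.

Suppose $1-H=\delta$. Bound relative entropy by $\chi^2$-divergence, and apply Parseval's identity and (2):
$$\sum_{i\le\ell-s}(1-H_i)\le2\sum_{0\ne v\in\operatorname{row}G_{\ell-s}}(E\Delta^2)^{\operatorname{wt}(v)}\le2\sum_{j>2\nu}(2\ell\delta)^j\le(\ell+2)\delta^{\nu/4}.$$

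In either case the other $s$ entropies are within $\ell\delta$ of $\{0,1\}$, by the chain rule. Therefore
$$\sum_i\psi(H_i)\le s(\ell\delta)^\beta+\ell(\ell+2)^\beta\delta^{\beta+1}\le(s\ell^\beta+1)\delta^\beta\le\ell^{2\beta}\delta^\beta.\qquad∎$$

## 4. The efficient code

**Proposition 6.** For large $n$ there is a random code of depth $K\in[c_\varepsilon n,n]$ that has redundancy $O(n^{1/2+\varepsilon})$ at each fixed unit vector $x$ with probability $1-O(n^{-\varepsilon})$. Encoding, and computing all reconstructions, take $O(n^{5/2})$ operations and stored numbers.

The encoder signs many Gaussian vectors, with a slight bias toward $x$, and the decoder adds them up. A polar tree separates almost all the information in the signs into two kinds of bits.

- Bits nearly determined by $x$ are compressed using the decoder's current estimate.
- Bits on which that estimate has almost no information are simulated jointly across the whole stream.

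The tree has only $O(n^{1/2+\varepsilon})$ nodes. This bounds both the number of wasted bits and the number of bits sent before they are useful.

### 4.1 Parameters and the ideal law

Let $\beta=\varepsilon/25$, and let $\ell$ be a power of two for which Lemma 5 holds. Fix $t_*\in(0,1/13)$ with $1+(13t_*)^{\beta/2}\le2^\beta$. Let $m$ be the power of two in $[n,2n)$, and put
$$\theta=n^{-1/4},\qquad\tau=n^{-4},\qquad t_j=jm\theta^2/n.$$
Let $J$ be the power of two with $t_J\in(t_*/2,t_*]$, and let $N=Jm$. Then $J\le\sqrt n$ and $N\le n^{3/2}$. Divide the positions $1,\dots,N$ into $J$ consecutive *groups* of size $m$.

Encoder and decoder share independent vectors $g_1,\dots,g_N\sim N(0,I_n)$. Let $[z]$ denote $z$ clipped to $[-1/2,1/2]$. For $y\in\mathbb B$ and $v=\pm1$, define
$$P_y(v|g)=\tfrac12\big(1+v[\theta\langle g,y\rangle]\big).$$
Under the *ideal law*, the $(g_i,V_i)$ are i.i.d. with $V_i\sim P_x(\cdot|g_i)$. Our root pair is $(V,\langle g,x\rangle)$. Its law is the same for every unit vector $x$.

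Clipping changes the moments below by $O(e^{-c\sqrt n})$. For $z=V[\theta\langle g,y\rangle]$, up to such errors, $Ez=\theta^2\langle x,y\rangle$ and $Ez^2=\theta^2|y|^2$. Both $Ez^3$ and $Ez^4$ are $O(\theta^4)$, since $E(V|g)=[\theta\langle g,x\rangle]$. Expanding $\ln(1+z)$ gives, uniformly in $y\in\mathbb B$,
$$E\ln\big(2P_y(V|g)\big)=\tfrac{\theta^2}2\big(1-|x-y|^2\big)+O(\theta^4).\tag{4}$$
Taking $y=x$ shows that the root entropy satisfies $(1-H)\ln2=\theta^2/2+O(\theta^4)$. In particular, $N(1-H)\le n$.

### 4.2 The tree

**Phase I.** Label the root $(a,b)=(1-\theta^2/3,\ 4t_*\theta^2)$. At each node apply the first rule that fits.

- If $a\le\tau$ or $B_w=m$, it is a *coded leaf*.
- If $b\le\tau$, it is a *blind node* and passes to Phase II.
- Otherwise split it with Arıkan's kernel. Label the $-$ child $(2a-a^2,b^2)$ and the $+$ child $(a^2,2b-b^2)$.

By (2) and (3), $H_w\le Z_w\le a$ at every labelled node.

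**Phase II.** At a blind node and its descendants apply the first rule that fits.

- If $1-H_w\le\tau$, it is a *frozen leaf*.
- If $H_w\le\tau$ or $B_w>N/\ell$, it is a *raw leaf*.
- Otherwise split it with the kernel of Lemma 5.

**Lemma 7.** Phase I has $O(n^{10\beta})$ nodes. The whole tree has $O(n^{1/2+\varepsilon})$ nodes.

*Proof.* Put $\omega=ab/((1-a)(1-b))$. At the root, $\omega\le13t_*<1$. Note that $\omega\le1$ exactly when $a+b\le1$. Passing to the $+$ child multiplies $\omega$ by
$$\frac{a(2-b)}{(1+a)(1-b)},$$
which is at most 1 when $a+b\le1$. The $-$ child is symmetric. Thus $ab\le13t_*$ throughout Phase I, and so $\min(a,b)\le\sqrt{13t_*}$.

For $\Phi=(ab)^\beta$ it follows that
$$\Phi^-+\Phi^+\le2^\beta(a^\beta+b^\beta)\Phi\le2^{2\beta}\Phi.$$
Internal nodes have $\Phi>\tau^{2\beta}$. By (P4), Phase I has $O(m^{2\beta}\tau^{-2\beta})=O(n^{10\beta})$ nodes.

In Phase II use $\Phi=\psi(H_w)$, which exceeds $\tau^\beta$ at internal nodes. Call $w$ *heavy* if $1-H_w\ge\ell^{-2}$. Starting from a blind node and stopping at heavy nodes, Lemma 5 and (P4) give $O(N^{2\beta}\tau^{-\beta})=O(n^{7\beta})$ nodes.

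By (P2), every node satisfies $(N/B_w)(1-H_w)\le N(1-H)\le n$. Below a heavy node, block lengths can therefore grow by a factor at most $\ell^2n$. Its subtree has $O(n^{1/2+4\beta}\tau^{-\beta})=O(n^{1/2+8\beta})$ nodes. Multiplying the three bounds gives $O(n^{1/2+25\beta})$. ∎

### 4.3 Encoding and decoding

**Sampling.** The encoder first generates all leaf bits in the order of (P3). Frozen bits are shared fair coins. Every other bit is drawn from its posterior, using uniform variables included in the random code. By (P1), this determines signs $V_1,\dots,V_N$.

By (2), replacing one frozen bit's posterior by a fair coin costs at most $E|\Delta|/2\le\sqrt\tau$ in total variation. Make these replacements one at a time, starting from the last. The law of $(g_i,V_i)_{i\le N}$ is then within $N\sqrt\tau\le n^{-1/2}$ of the ideal law.

**Estimates.** Define
$$S_j=\sum_{i\le jm}V_ig_i,\qquad u_j=S_j/|S_j|,\qquad\rho_j=\langle x,u_j\rangle,$$
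with $u_j=0$ when $S_j=0$. If $\rho_j^2\le2t_*$, let $\hat\rho_j$ be $\rho_j$ rounded toward zero to a multiple of $n^{-3}$. Otherwise let $\hat\rho_j=0$. Put $y_j=\hat\rho_ju_j$, so that $y_0=0$.

**The decoder's model.** For group $j$, the *model* is the pair $(V,\zeta)$ with $\zeta=\langle g,u_{j-1}\rangle$ and $V\sim P_{y_{j-1}}(\cdot|g)$. Apply the Phase I tree to the $m$ positions of the group, with the model as root pair. Its terminal bits are the coded bits and the blind bits of the group.

For each terminal bit, let $q>0$ be the model's conditional probability, as in (P3), of its realized value. By (P1) and the chain rule,
$$\prod_{\text{coded}}q\ \prod_{\text{blind}}q=\prod_{i\in\text{group }j}P_{y_{j-1}}(V_i|g_i).\tag{5}$$

**Packets.** Packet $j$ contains, in order:

1. the bits of raw leaves whose blocks begin in group $j$;
2. a prefix-free arithmetic codeword for the coded bits of the group, of length at most $2-\sum_{\text{coded}}\log q$;
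3. the number $\hat\rho_j$, in $O(\log n)$ bits.

Item 1 has a predetermined length. By (P1), the frozen bits and the raw bits received so far determine all blind bits of group $j$. The decoder knows $y_{j-1}$, so it can compute the model's probabilities successively and decode item 2. It then recovers the group's signs, and computes $y_j$ using item 3.

At any time the decoder outputs $y_j$ for the last complete packet. Truncate or pad the stream to length $K=\lfloor\frac n2\log(1+t_J)\rfloor$.

The inner products and vector sums cost $O(Nn)=O(n^{5/2})$, as does storing the $g_i$. The tree computations cost $O(N\log N)$.

### 4.4 Proof of Proposition 6

The estimates and packet lengths are functions of $(g_i,V_i)_{i\le N}$. We may therefore work under the ideal law.

**Step 1: distortion.** The variables $V_i\langle g_i,x\rangle$ are i.i.d. and sub-Gaussian, with mean $\theta+O(e^{-c\sqrt n})$. The component $S_j^\perp$ orthogonal to $x$ is exactly $N(0,jmI)$ on $x^\perp$. Put $\eta_n=n^{-1/2}\log n$. Standard tail bounds show that, with probability $1-O(1/n)$, for all $1\le j\le J$,
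$$\frac{\langle x,S_j\rangle}{\sqrt{jmn}}=\sqrt{t_j}+O(\eta_n),\qquad\frac{|S_j^\perp|^2}{jmn}=1+O(\eta_n).$$
On this event $\rho_j^2\le2t_*$, and for $0\le j\le J$,
$$|x-y_j|^2=1-\rho_j^2+(\rho_j-\hat\rho_j)^2=\frac1{1+t_j}+O(\eta_n).\tag{6}$$

**Step 2: blind bits.** By (2), the model satisfies $1-Z^2\le2\theta^2\hat\rho_{j-1}^2\le4t_*\theta^2$. By (3), the inequality $1-Z^2\le b$ persists for the model throughout Phase I. Hence the model has $E\Delta^2\le\tau$ at every blind node. Since $\log(2q)\le2|\Delta|$, Markov's inequality shows that
$$\sum_{\text{blind bits of the group}}\log(2q)\le1\tag{7}$$
fails with probability at most $2m\sqrt\tau=O(n^{-2})$ under the model.

Now condition on the earlier groups, and suppose $\rho_{j-1}^2\le2t_*$. Under the ideal law, $E(V|\zeta)$ equals $\theta\rho_{j-1}\zeta$ up to $O(e^{-c\sqrt n})$ in $L^1$. Under the model it equals $\theta\hat\rho_{j-1}\zeta$ up to the same error.

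The two laws of $(V,\zeta)$ are thus within $n^{-3}$ in total variation. Event (7) depends only on $m$ independent copies of this pair, so its conditional failure probability under the ideal law is also $O(n^{-2})$. With Step 1, (7) holds for all groups with probability $1-O(1/n)$.

**Step 3: length.** Let $L_j$ be the total length of the first $j$ packets. A raw leaf contributes $\lceil jm/B_w\rceil$ bits. This is at most $\ell$ if $B_w>N/\ell$, and at most $1+jm(1-H_w+\tau)/B_w$ otherwise. By (P2) and Lemma 7, the number of raw bits is at most
$$jm\sum_{w\text{ blind}}\frac{1-H_w}{B_w}+O(n^{1/2+\varepsilon}).$$

Write $y(i)$ for the estimate used in the group containing position $i$. By (5) and (7), a group's arithmetic codeword has length at most
$$3+\#\{\text{coded bits}\}-\sum_{i\in\text{group}}\log\big(2P_{y(i)}(V_i|g_i)\big).$$
A coded leaf either has $H_w\le\tau$ or has one bit per group. Therefore
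$$\#\{\text{coded bits}\}\le m\sum_{w\text{ coded}}\frac{1-H_w}{B_w}+O(n^{10\beta}).$$
Add these bounds and the $O(\log n)$ bits of item 3. Using (P2) and $J\le\sqrt n$, we get
$$L_j\le jm(1-H)-\sum_{i\le jm}\log\big(2P_{y(i)}(V_i|g_i)\big)+O(n^{1/2+\varepsilon}).$$

Given the earlier positions, each summand has the mean given by (4), divided by $\ln2$, and variance $O(\theta^2)$. The total variance is $O(N\theta^2)=O(n)$. By Kolmogorov's martingale inequality, all centered partial sums are at most $n^{1/2+\varepsilon}$ in absolute value with probability $1-O(n^{-2\varepsilon})$.

Using $m\theta^2=nt_1\le2\sqrt n$ and (6), we obtain for all $1\le j\le J$
$$L_j\le\frac{nt_1}{2\ln2}\sum_{i=0}^{j-1}|x-y_i|^2+O(n^{1/2+\varepsilon})\le\frac n2\log(1+t_{j-1})+r',\tag{8}$$
where $0\le r'=O(n^{1/2+\varepsilon})$.

**Step 4: all prefixes.** Suppose the first $k\le K$ bits contain exactly $j$ complete packets. Then $k\le\frac n2\log(1+t_j)+r'$. For $j<J$ this follows from $k<L_{j+1}$ and (8). For $j=J$ it follows from the choice of $K$. By (6),
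$$|x-\hat x_k|^2\le(1+O(\eta_n))\,4^{-(k-r')/n}.$$
This is (1) with redundancy $O(n^{1/2+\varepsilon})$. ∎

### 4.5 Proof of Theorem 1

For bounded $n$, the decoder that always outputs $0$ suffices. Otherwise Proposition 6, Lemma 4 and concatenation give (a), and give (b) for $d=n$.

For general $d$, pad $x$ with zeros and divide it into $M=\lfloor n/d\rfloor$ blocks $x^{(i)}$ of dimension $d'=\lceil n/M\rceil\in[d,2d]$. Then $n\le Md'\le n(1+1/d)$.

Send the integers $e_i=\lfloor Md|x^{(i)}|^2\rfloor+1$, using at most $2\log e_i+1$ bits each in Elias's prefix code. Since $\sum e_i\le M(d+1)$, concavity bounds the header length by $h=O(M\log d)$. Output $0$ during the header.

Block $i$ lies in a ball of squared radius $e_i/(Md)$, and these squared radii sum to at most $1+1/d$. Encode each rescaled block with the deterministic code for dimension $d'$, and interleave the streams bit by bit.

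After $k\ge h$ bits, use $k'=\lfloor(k-h)/M\rfloor$ bits of each stream. Then
$$\frac kn-O\Big(\big(1+\tfrac kn\big)\frac{\log d}d\Big)\le\frac{k'}{d'}\le\frac kn.$$
The error is at most $(1+1/d)^{1/2}\,2^{-k'/d'+O((1+k'/d')d^{-1/2+\varepsilon})}$, which gives the stated redundancy. All blocks share one table, and their costs add. ∎

### 4.6 Proof of Corollary 2

Let $x=X/(\sigma\sqrt n(1+\gamma_n/2))$. Then $x\in\mathbb B$ with probability tending to one. The three cases follow, respectively, from the ergodic theorem, the Marcinkiewicz–Zygmund law $\sum_i(X_i^2-\sigma^2)=o(n^{2/3})$, and Chebyshev's inequality.

Apply Theorem 1(a) with a parameter small enough that $r(k)/n=o(\gamma_n)$ for $k\le Rn$. Fix the random tables by averaging over the source.

For optimality, consider $k=0$. If $X$ is symmetric, then $\Pr(|X-c|^2>D)\ge\frac12\Pr(|X|^2>D)$ for every fixed $c$ and $D$. For Gaussian $X$, the central limit theorem rules out $\gamma_n=O(n^{-1/2})$.

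Next take a symmetric law with $\Pr(X_1^2>u)\sim u^{-\alpha}$, where $3/2<\alpha<2$. Its third moment is finite, and the stable limit theorem rules out $\gamma_n=O(n^{1/\alpha-1})$. Let $\alpha\downarrow3/2$. ∎

## 5. The upper bound in Theorem 3

We may assume $n$ is large, since $r^*(n,K)\le K\le n$. Fix a unit vector $x$ and put $\lambda=2^{-1/n}$.

**A random tree.** Give each nonempty binary string $v$ an independent $g_v\sim N(0,I_n)$. If $v$ has length $k$ and parent $v^-$, define
$$c(v)=c(v^-)+\lambda^{k-1}\sqrt{1-\lambda^2}\,g_v,\qquad Z_v=\lambda^{-k}\big(\sqrt n\,x-c(v)\big),$$
with $c(\emptyset)=0$. The decoder outputs $c(v)/\sqrt n$.

Let $\varphi$ be the $N(0,(1-\lambda^2)I)$ density. Along a fixed branch, $Z$ is a Markov chain with transition density $p(z,z')=\lambda^n\varphi(z-\lambda z')$. Let $Q$ be the law of the chain with transition density $q(z,z')=\varphi(z'-\lambda z)$. With $S(z)=(|z|^2-n)/2$, expanding the squares gives
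$$2p(z,z')=e^{S(z')-S(z)}q(z,z').\tag{9}$$

Put $T=\lceil K^{2/3}\rceil$ and $w=12\sqrt T\le n/2$. Call a string of length $K$ *good* if $|S(Z_u)|\le2w$ for all its prefixes $u$. A good string has squared error at most $\lambda^{2k}(1+4w/n)$ at every depth $k$, so it has redundancy $3w$. The encoder sends a good string if one exists.

**Staying in the tube.** Start the $Q$-chain at $z$ with $|S(z)|\le w$. Write $Z_t=\lambda^t(z+W_t)$, where $W_t\sim N(0,v_tI)$ has independent increments. Here $v_t=4^{t/n}-1\le3t/n$ for $t\le T\le n$. Then
$$S(Z_t)=\lambda^{2t}\big(S(z)+M_t\big),\qquad M_t=\langle z,W_t\rangle+\tfrac12\big(|W_t|^2-nv_t\big).$$
The process $M_t$ is a martingale with $EM_T^2=|z|^2v_T+nv_T^2/2\le11T$. Hence $\max_{t\le T}|M_t|>w$ has probability less than $1/12$.

The sign of $\langle z,W_T\rangle$ is symmetric and independent of $|W_T|$. Also $\Pr(|W_T|^2\le nv_T)\to1/2$. For large $n$, each of the events $M_T\le0$ and $M_T\ge0$ therefore has probability at least $1/6$.

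So, with probability at least $1/12$, we have both $\max_{t\le T}|M_t|\le w$ and $M_TS(z)\le0$. In that case $|S(Z_t)|\le2w$ for all $t\le T$, and $|S(Z_T)|\le w$. Iterating from $S(Z_0)=0$ gives
$$Q\big(|S(Z_k)|\le2w\text{ for all }k\le K\big)\ge12^{-\lceil K/T\rceil}.$$

**Two moments.** Let $\mathcal N$ count the good strings. By (9), $E\mathcal N\ge e^{-2w}12^{-\lceil K/T\rceil}$.

Condition on the increments along one good string. By (9) again, the expected number of good strings leaving it at any given depth is at most $e^{4w}$. Thus $E\mathcal N^2\le(1+Ke^{4w})E\mathcal N$, and
$$\Pr(\mathcal N>0)\ge\frac{(E\mathcal N)^2}{E\mathcal N^2}\ge e^{-O(K^{1/3})}.$$
Lemma 4(b) gives $r^*(n,K)=O(K^{1/3}+\log n)$. Concatenation with $K=n$ gives the infinite code. ∎

## 6. The lower bound in Theorem 3

If a code is nearly optimal at $m$ checkpoints, the decoder nearly knows the distances from $X$ to $m$ known points. These distances reveal $m$ coordinates of $X$, up to sign, more precisely than the number of bits allows.

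**Proposition 8.** Let $\Lambda=4\cdot10^6$, $\Lambda^4\le K\le n$, and $m=\lfloor(K/\Lambda)^{1/3}\rfloor$. For $X\sim N(0,I_n)$ and every embedded code of depth $K$, some $k\le K$ satisfies
$$E|X-\hat X_k|^2>4^{-k/n}(n+2m).$$

*Proof.* Suppose not. Put $T=\Lambda m^2$, so that $mT\le K$ and $m\ge\Lambda$. For $1\le i\le m$, let $F_i$ be the first $iT$ bits, and put
$$c_i=\hat X_{iT},\qquad D_i=4^{-iT/n}\in[1/4,1].$$
Set $c_0=0$ and $D_0=1$.

Since the code is embedded, $F_i$ determines $c_1,\dots,c_i$. By Gram–Schmidt, choose orthonormal vectors $e_1,\dots,e_m$ such that $e_i$ is a function of $F_i$ and $c_i\in\operatorname{span}(e_1,\dots,e_i)$. Let $P_i$ be the projection onto this span, with $P_0=0$. Define
$$\xi_i=\langle X,e_i\rangle,\qquad u_i=|P_i(X-c_i)|^2,\qquad S_i=\frac{|X-c_i|^2}{2D_i}-\frac{|X|^2}2.$$
By assumption $ES_i\le m$. Also $S_0=u_0=0$.

Let $\phi$ be the density of $X$. For any probability densities $q_f$ indexed by the values $f$ of $F_i$,
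$$E\,\frac{q_{F_i}(X)}{\phi(X)}\le\sum_f\int q_f\le2^{iT}=D_i^{-n/2}.\tag{10}$$
We apply this three times.

**First application.** Taking $q=N(c_i,D_iI)$ gives $Ee^{-S_i}\le1$. Hence $E|S_i|\le m+2$.

**Second application.** Taking $q=N(c_i,D_i(I+P_i))$ gives $E\exp(-S_i+u_i/(4D_i))\le2^{i/2}$. By Jensen's inequality, $Eu_i\le6m$.

Put $b_i=2D_iS_i-u_i$, so that $E|b_i|\le12m$. By Pythagoras,
$$|X-P_iX|^2=|X-c_i|^2-u_i=D_i|X|^2+b_i.$$
Subtracting consecutive identities gives
$$\xi_i^2=(D_{i-1}-D_i)|X|^2+b_{i-1}-b_i.$$

Let $a_i=\sqrt{n(D_{i-1}-D_i)}$, so that $T/3\le a_i^2\le T\ln4$. We have $E\big||X|^2-n\big|\le\sqrt{2n}$ and $T/\sqrt n\le\sqrt{T/m}\le m$. Therefore
$$E|\xi_i^2-a_i^2|\le2T/\sqrt n+24m\le26m.$$
Dividing by $a_i$,
$$E\big||\xi_i|-a_i\big|\le26\sqrt{3/\Lambda}\le\eta,\qquad\eta:=0.023.\tag{11}$$

**Third application.** Given $F_m$, let $q$ be the following product density. On the orthogonal complement of $e_1,\dots,e_m$ it is $N(0,D_mI)$. Along $e_i$ it is
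$$t\mapsto\frac1{4\eta}\big(e^{-|t-a_i|/\eta}+e^{-|t+a_i|/\eta}\big).$$
By (11) and $E|X-P_mX|^2\le D_m(n+2m)$,
$$E\ln q_{F_m}(X)\ge-m\ln(4e\eta)-\frac{n-m}2\ln(2\pi D_m)-\frac n2-m.$$
On the other hand, (10) and Jensen's inequality give
$$E\ln q_{F_m}(X)\le-\frac n2\ln(2\pi D_m)-\frac n2.$$
Together these imply $4e^2\eta\ge\sqrt{2\pi D_m}>1$. But $4e^2\eta<0.7$, a contradiction. ∎

**Completion of Theorem 3.** Take a code with redundancy $r\in[0,n]$ on $\mathbb B$ up to some depth $K\le Rn$. Its encoder may be taken measurable, by sending the first string that satisfies (1). We convert it into a code for Gaussian $X$.

Send the least $s\in\{j/\sqrt n:1\le j\le n^2\}$ with $s\ge|X|$, using $h=O(\log n)$ bits, and then encode $X/s$. Output $0$ during the header, and also if no such $s$ exists.

We have $E(|X|+n^{-1/2})^2\le n+3$ and $E(|X|^2;\,|X|>n^{3/2})\le3/n$. So for $k\le K$,
$$E|X-\hat X_k|^2\le(n+3)4^{-(k-h-r)/n}+3/n\le4^{-k/n}\big(n+O_R(r+\log n)\big).\tag{12}$$

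With $R=1$, Proposition 8 and (12) give $r^*(n,K)\ge cK^{1/3}-C\log n$. The case $K<\Lambda^4$ is absorbed in $C$.

For the Gaussian statement, the upper bound follows by applying (12) to the infinite code of Section 5. The lower bound is Proposition 8 with $K=\lfloor\min(R,1)n\rfloor$. ∎
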